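\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Size of the Common Cover in Leighton's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leighton's theorem states that two finite connected graphs with a common cover have a finite common cover. We determine how large the smallest such cover can be. For graphs on at most $n$ vertices, with $n$ large, the answer is exactly $n\,g(n)$, where $g(n)$ is the largest order of a permutation of $n$ letters. In particular, no polynomial bound holds. For maximum degree $d\ge3$ the answer has order $n^{1+\pi(d-1)}$, where $\pi$ counts primes. For graphs with at most $m$ edges it is $\exp((1+o(1))\sqrt{m\log m/2})$, which improves a bound of Shepherd. For $d$-regular graphs it is asymptotic to $n^2$ or to $2n^2$, according as $d$ is even or odd.
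\end{abstract}

\maketitle

\section{Definition of the problem and main results}\label{intro}

A covering of graphs is a map that is an isomorphism near every vertex. Coverings are a standard tool in topology and group theory, and in distributed computing they describe which anonymous networks cannot be told apart. In this paper graphs may have loops and parallel edges, and all graphs except universal covers are finite and nonempty. Each edge consists of two opposite \emph{darts} $e$ and $\bar e$, and the dart $e$ runs from a vertex $e^-$ to a vertex $e^+$. The \emph{star} of $v$ is the set of darts with $e^-=v$, and its size is the degree of $v$. We write $|G|$ for the number of vertices of $G$, and $G[A]$ for the subgraph induced on $A$. A \textbf{covering} $K\to G$ is a surjective graph map that is bijective on each star. If $G$ is connected, all its vertices have the same number of preimages, called the number of \emph{sheets}. A \textbf{common cover} of $G$ and $H$ is a graph that covers both.

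Angluin \cite{An80} raised the question of whether two connected graphs with the same universal cover always have a finite common cover. Angluin and Gardiner \cite{AG81} proved this for regular graphs, and Leighton \cite{Le82} proved it in general. Bass and Kulkarni \cite{BK90} recast the result as a commensurability theorem for tree lattices. Further proofs and extensions were given by Neumann \cite{Ne10}, Woodhouse \cite{Wo21} and Shepherd \cite{Sh22}, and these versions have been used to prove rigidity theorems in geometric group theory.

Much less is known about the size of the cover. For regular graphs, the construction of Angluin and Gardiner has $O(|G||H|)$ vertices. More generally, $4|G||H|$ vertices suffice when $G$ and $H$ cover a single graph; see Courcelle \cite[Theorem 6.1]{Co22}. Imrich and Pisanski \cite{IP08} showed that a minimal common cover need not be unique. For arbitrary graphs, Leighton remarked that his proof yields a computable bound, and Shepherd \cite[Theorem 6.1]{Sh22} made it explicit: if $G$ has $m$ edges, then there is a common cover with at most
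\begin{equation}\label{shepherd}
2|H|\exp\bigl(2\sqrt{m\log m}\bigr)
\end{equation}
vertices. For simple graphs on $n$ vertices this is $\exp(O(n\sqrt{\log n}))$. Shepherd notes that there is no reason to believe his bounds are best possible. We know of no better upper bound, and of no earlier lower bound that is more than quadratic.

\begin{definition}
For connected graphs $G,H$ with the same universal cover, let $\cov(G,H)$ be the least number of vertices in a common cover. We consider the maximum of $\cov(G,H)$ over four families of such pairs:
\begin{itemize}
\item $L(n)$, when both graphs have at most $n$ vertices;
\item $L_d(n)$, when in addition all degrees are at most $d$;
\item $R_d(n)$, when in addition all degrees are equal to $d$;
\item $M(m)$, when both graphs have at most $m$ edges.
\end{itemize}
\end{definition}

We determine the growth of all four functions. The answers involve \emph{Landau's function} $g(n)$, the largest least common multiple of positive integers with sum at most $n$. Landau \cite{La03} proved that
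\begin{equation}\label{landau}
\log g(n)=(1+o(1))\sqrt{n\log n}.
\end{equation}

A partition $V_1,\dots,V_k$ of the vertices of $G$ is \emph{equitable} if there is a matrix $(r_{ij})$, the \emph{quotient matrix}, such that every vertex of $V_i$ sends exactly $r_{ij}$ darts to $V_j$. Equitable partitions $(V_i)$ of $G$ and $(W_i)$ of $H$ are \emph{matched} if they have the same quotient matrix. Graphs with the same universal cover always have matched partitions (Lemma \ref{matched}). Leighton's construction uses the least common multiple of the numbers of edges between the classes. Our first result shows that the sizes of the classes suffice.

\begin{proposition}\label{construction}
Let $G$ and $H$ be connected graphs on at most $n$ vertices, with matched partitions $(V_i)$ and $(W_i)$. Put $\ell=\lcm(|V_1|,\dots,|V_k|)$. Then $G$ and $H$ have a common cover, possibly disconnected, with $2\ell$ sheets over $H$. If $\ell\ge n^3$, they have one with $\ell$ sheets over $H$. In both cases $V_i$ and $W_i$ have the same preimage, for every $i$.
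\end{proposition}

In the worst case nothing smaller will do, and this gives an exact formula.

\begin{theorem}\label{main}
For every $n$ we have $L(n)\le 2n\,g(n)$. For all sufficiently large $n$,
\[
L(n)=n\,g(n),
\]
and the maximum is attained by a pair of simple graphs.
\end{theorem}

The proof shows that the worst-case number of sheets is exactly $g(n)$. In the language of \cite{BK90}, suppose that $\Gamma_1$ and $\Gamma_2$ act freely on a locally finite tree $T$, each with at most $n$ orbits of vertices, and that $n$ is large. Then some conjugate of $\Gamma_1$ in $\Aut(T)$ meets $\Gamma_2$ in a subgroup of index at most $g(n)$ in $\Gamma_2$, and $g(n)$ cannot be lowered.

When the universal cover $T$ is fixed, Leighton's construction gives $\cov(G,H)\le c(T)|G||H|$. One might hope that $c(T)$ can be bounded in terms of the maximum degree alone. The next theorem shows that this fails as soon as degree $4$ is allowed. Let $\pi(x)$ be the number of primes not exceeding $x$.

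\begin{theorem}\label{bounded}
Fix $d\ge3$ and put $s=\pi(d-1)$. For all sufficiently large $n$,
\[
\Bigl(\frac{n}{4sd}\Bigr)^{s+1}\le L_d(n)\le 2d\,n^{s+1}.
\]
\end{theorem}

In terms of edges, the exponent in \eqref{shepherd} has the right order, but its constant can be divided by $2\sqrt2$.

\begin{theorem}\label{edges}
As $m\to\infty$, we have $\log M(m)=(1+o(1))\sqrt{\tfrac12\,m\log m}$. The lower bound holds for simple planar graphs.
\end{theorem}

Finally we return to the regular case, where the answer depends on the parity of the degree.

\begin{theorem}\label{regular}
Fix $d\ge3$. As $n\to\infty$, we have $R_d(n)=(1+o(1))n^2$ if $d$ is even, and $R_d(n)=(2+o(1))n^2$ if $d$ is odd.
\end{theorem}

The examples in Theorems \ref{bounded} and \ref{regular} are also simple graphs. We do not determine the best constant $c(T)$ for a general fixed tree $T$.

\section{Main ideas and organization of the paper}

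\subsection{Organization}
Section \ref{secmain} collects the classical facts that we use and proves Proposition \ref{construction} and Theorem \ref{main}. Section \ref{secsparse} deduces Theorems \ref{bounded} and \ref{edges} by the same methods. Theorem \ref{regular} needs a different lower bound, which is given in Section \ref{secregular}.

\subsection{Sketch of the proof of Theorem \ref{main}}
As in Leighton's proof \cite{Le82}, we put $t/|V_i|$ vertices over each pair in $V_i\times W_i$, where $t$ is the number of sheets. Before adding edges, we split the graph between two classes into factors whose two degrees are coprime. This adapts the use of factorizations by Angluin and Gardiner \cite{AG81}. Each factor has exactly $\lcm(|V_i|,|V_j|)$ edges, so it imposes no new divisibility condition on $t$. The edges inside a class impose at most a parity condition, which disappears when $t$ is large. As in Shepherd's estimate \cite{Sh22}, it then remains to bound a least common multiple of numbers with a given sum.

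For the lower bound, suppose a class induces one cycle of length $q$ in $G$, while in $H$ it induces two cycles with lengths coprime to $q$. The universal cover does not detect the difference, but the number of sheets must be a multiple of $q$. We impose this condition once for each prime power in $g(n)$.

\subsection{Sketch of the proof of Theorem \ref{regular}}
In a regular graph no set of vertices is singled out by the universal cover, so we use eigenvalues instead. We take cyclic lifts of two different prime orders, with equitable partitions whose quotient matrices share only the eigenvalue $d$. In any common cover the two partitions are then exactly independent, so the size of the cover is a multiple of $|G||H|$. For odd $d$, a parity count across bridges rules out $|G||H|$ itself.

\section{Proof of Proposition \ref{construction} and Theorem \ref{main}}\label{secmain}

\subsection{Preliminaries}
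We use Hall's marriage theorem and two factorization theorems; see \cite{LP86}. By K\H{o}nig's theorem, an $r$-regular bipartite graph is an edge-disjoint union of $r$ perfect matchings. By Petersen's theorem, a regular graph of even degree is an edge-disjoint union of $2$-factors, that is, of spanning $2$-regular subgraphs. Both allow parallel edges, and the second allows loops. We also use the fact that, if $|S|=|S'|=a$, then $S\times S'$ can be partitioned into the graphs of $a$ bijections $S\to S'$. To see this, identify both sets with $\Z/a\Z$ and take the translations. We write $[a]=\{1,\dots,a\}$.

The following lemma is standard \cite{Le82,Ne10}.

\begin{lemma}\label{matched}
Connected graphs with the same universal cover $T$ have matched partitions.
\end{lemma}

\begin{proof}
The deck group of $T\to G$ is transitive on each fibre, so each fibre lies in one orbit of $\Aut(T)$. The images of the vertex orbits of $\Aut(T)$ therefore partition the vertices of $G$. This partition is equitable, and its quotient matrix depends only on $T$. The same holds for $H$.
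\end{proof}

Conversely, connected graphs with matched partitions have the same universal cover, for instance by Proposition \ref{construction}. Counting darts between two classes gives
\begin{equation}\label{balance}
|V_i|\,r_{ij}=|V_j|\,r_{ji}.
\end{equation}

\subsection{Proof of Proposition \ref{construction}}
We treat the edges between classes and the edges inside a class separately. In the next two lemmas, a graph is said to \emph{lie over} $X$ and $Y$ if it has coverings to $X$ and $Y$ that act on vertices by taking the first and the second coordinate.

\begin{lemma}\label{between}
Let $X$ be a bipartite graph with sides $V,V'$, and $Y$ a bipartite graph with sides $W,W'$. Suppose that all vertices of $V$ and $W$ have degree $r\ge1$, and all vertices of $V'$ and $W'$ have degree $r'\ge1$. If $t$ is a common multiple of $|V|$ and $|V'|$, then some graph on
\[
\bigl(V\times W\times[t/|V|]\bigr)\sqcup\bigl(V'\times W'\times[t/|V'|]\bigr)
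\]
lies over $X$ and $Y$.
\end{lemma}

\begin{proof}
Write $r=\gamma a$ and $r'=\gamma b$ with $\gcd(a,b)=1$. Split each vertex of $V$ into $a$ vertices of degree $\gamma$, and each vertex of $V'$ into $b$ vertices of degree $\gamma$. By K\H{o}nig's theorem the resulting graph is a union of $\gamma$ perfect matchings. Undoing the splitting, we obtain a decomposition of $X$ into $\gamma$ spanning subgraphs with degrees $a$ on $V$ and $b$ on $V'$. Decompose $Y$ in the same way, and pair the factors of $X$ with those of $Y$. It suffices to treat each pair and take the union of the resulting edge sets. So assume that $r=a$ and $r'=b$.

Since $a|V|=b|V'|$ and $\gcd(a,b)=1$, this common value is $\lcm(|V|,|V'|)$, and it divides $t$. By taking disjoint copies we may assume that it equals $t$. Then $t/|V|=a$ and $t/|V'|=b$.

Take one edge for each pair $(e,f)$, where $e$ is an edge of $X$ and $f$ is an edge of $Y$, and map it to $e$ and to $f$. For $(v,w)\in V\times W$, partition the $a^2$ pairs with $e$ at $v$ and $f$ at $w$ into $a$ bijections. Attach the edges of the $y$-th bijection to the vertex $(v,w,y)$. Attach the other ends in the same way, using $b$ bijections for each element of $V'\times W'$. Both maps are bijective on stars by construction.
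\end{proof}

\begin{lemma}\label{inside}
Let $X$ and $Y$ be $r$-regular graphs on at most $n$ vertices, and let $\mu\ge1$. Some graph on $V(X)\times V(Y)\times[\mu]$ lies over $X$ and $Y$ in each of the following cases:
\begin{itemize}
\item[(i)] $r$ is even;
\item[(ii)] $\mu$ is even;
\item[(iii)] $\mu\ge n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Call such a graph a $\mu$-product. The disjoint union of a $\mu$-product and a $\mu'$-product is a $(\mu+\mu')$-product. Also, if $X$ and $Y$ are decomposed into regular spanning subgraphs with corresponding degrees, then $\mu$-products of the corresponding factors combine to give a $\mu$-product of $X$ and $Y$.

(i) By Petersen's theorem we may assume that $r=2$ and $\mu=1$. Orient the cycles of $X$ and $Y$. For each pair $(e,f)$ of forward darts, join $(e^-,f^-)$ to $(e^+,f^+)$.

(ii) We may assume that $\mu=2$. Apply K\H{o}nig's theorem to the bipartite graph on two copies of $V(X)$ that has one edge from $e^-$ to $e^+$ for each dart $e$. This colours the darts of $X$ with $r$ colours so that each vertex has one outgoing and one incoming dart of each colour. Colour the darts of $Y$ likewise. Whenever $e$ and $f$ have the same colour, join $(e^-,f^-,1)$ to $(e^+,f^+,2)$ by a dart that maps to $e$ and to $f$.

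(iii) We may assume that $r$ and $\mu$ are odd, and we use induction on $r$. There is always an $r$-product. Its darts are all pairs $(e,f)$ of darts, and the reverse of $(e,f)$ is $(\bar e,\bar f)$. For each $(v,w)$, partition the pairs with $e^-=v$ and $f^-=w$ into $r$ bijections, and let the $y$-th bijection be the star of $(v,w,y)$. If $r\le\mu$, then $\mu-r$ is even and we finish by (ii).

Suppose then that $r>\mu\ge n^2$. We claim that $X$ has a $2$-factor. Call an ordered pair $(u,v)$ \emph{heavy} if at least two darts run from $u$ to $v$; a loop supplies two darts from $u$ to $u$. Each vertex sends at least $r-n$ darts along heavy pairs, and receives $r$ darts in total. So a nonempty set $S$ of vertices has at least $|S|(1-n/r)>|S|-1$ heavy neighbours. By Hall's theorem there is a permutation $\sigma$ of $V(X)$ such that every pair $(v,\sigma v)$ is heavy. Choose a loop at each fixed point of $\sigma$, two parallel edges for each transposition, and a cycle of edges for each longer cycle. These edges form a $2$-factor. The same argument applies to $Y$. Now use (i) for the two $2$-factors and the induction hypothesis for their complements.
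\end{proof}

We can now prove the proposition. Let $t=2\ell$, or let $t=\ell$ if $\ell\ge n^3$. Each number $\mu_i=t/|V_i|$ is an integer, and it is even in the first case and at least $n^2$ in the second. Take the vertex set
\[
\bigsqcup_{i=1}^k V_i\times W_i\times[\mu_i].
\]
For each $i$, add the edges given by Lemma \ref{inside} for $G[V_i]$ and $H[W_i]$. For each $i<j$ with $r_{ij}>0$, add the edges given by Lemma \ref{between} for the bipartite graphs between the $i$-th and $j$-th classes. The resulting graph covers $G$ and $H$. A vertex of $W_i$ has $|V_i|\mu_i=t$ preimages, and $V_i$ and $W_i$ have the same preimage. \qed

\subsection{A divisibility obstruction}
The lower bounds in Theorems \ref{main}, \ref{bounded} and \ref{edges} all come from the following lemma. For a prime power $q\ge7$, put $a=4$ if $3\mid q$ and $a=3$ otherwise. Let $D_q$ be the disjoint union of the cycles $C_a$ and $C_{q-a}$. Like $C_q$, this is a simple $2$-regular graph on $q$ vertices, and $\gcd(a,q)=1$.

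\begin{lemma}\label{obstruction}
Let $\alpha:K\to G$ and $\beta:K\to H$ be coverings, where $H$ is connected and $\beta$ has $t$ sheets. Suppose that $G[A]\cong C_q$ and $H[B]\cong D_q$ for vertex sets $A,B$ with $\alpha^{-1}(A)=\beta^{-1}(B)$. Then $q$ divides $t$.
\end{lemma}

\begin{proof}
The subgraph of $K$ induced on $\alpha^{-1}(A)$ covers both $G[A]$ and $H[B]$, so it is a disjoint union of cycles. Consider those that map to the component $C_a$ of $H[B]$. Each of them covers both $C_a$ and $C_q$, so its length is a multiple of $aq$. Their total length is $at$. Hence $aq$ divides $at$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Call $p^e$ a \emph{component} of an integer $N$ if $p$ is prime, $e\ge1$, and $p^e$ is the largest power of $p$ dividing $N$. Let $\Sigma(N)$ be the sum of the components of $N$. Since $\Sigma(N)\le N$ and $\Sigma(\lcm(a_1,\dots,a_k))\le\sum_i\Sigma(a_i)$, we have
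\begin{equation}\label{gmax}
g(n)=\max\{N:\Sigma(N)\le n\}.
\end{equation}
We need to know that $g(n)$ has no very small components. The factorization of $g(n)$ was studied in much greater detail by Nicolas \cite{Ni69}; we include a short argument for the fact we use.

\begin{lemma}\label{components}
For all sufficiently large $n$, every component of $g(n)$ is at least $7$.
\end{lemma}

\begin{proof}
We first show that $p^2\mid g(n)$ for some prime $p\ge29$. Suppose not, and let $q$ be the largest component of $g(n)$. Since $g(n)\le q!$, the number $q$ tends to infinity with $n$. By Bertrand's postulate there are distinct primes $p_1,p_2,p_3$ in $(q^{1/3},8q^{1/3}]$, and they exceed $29$ when $n$ is large. Put $N=\lcm\bigl(g(n)/q,\,p_1^2p_2^2p_3^2\bigr)$. Then
\[
N\ge \frac{g(n)}{q}\,p_1p_2p_3>g(n),\qquad \Sigma(N)\le n-q+192\,q^{2/3}\le n,
\]
which contradicts \eqref{gmax}.

So $g(n)$ has a component $p^f$ with $p\ge29$ and $f\ge2$. Suppose that it also has a component $u^e\le5$, with $u$ prime. Let $u^j$ be the least power of $u$ exceeding $p$, so that $u^j\le5p$. Then $N=g(n)u^j/p$ is larger than $g(n)$, while
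\[
\Sigma(N)-\Sigma(g(n))\le u^{e+j}-(p^f-p^{f-1})\le 25p-p(p-1)<0.
\]
This again contradicts \eqref{gmax}.
\end{proof}

\noindent\emph{Upper bound.} Let $G$ and $H$ have at most $n$ vertices and the same universal cover. Choose matched partitions by Lemma \ref{matched}. The class sizes sum to at most $n$, so $\ell\le g(n)$. Proposition \ref{construction} gives $\cov(G,H)\le2n\,g(n)$. Now let $n$ be so large that $2n^3\le g(n)$, which is possible by \eqref{landau}. If $\ell\ge n^3$, there is a common cover with $\ell\le g(n)$ sheets over $H$. Otherwise there is one with $2\ell<2n^3\le g(n)$ sheets. In both cases $\cov(G,H)\le n\,g(n)$.

\smallskip
\noindent\emph{Lower bound.} Let $n$ be large, and let $q_1,\dots,q_k$ be the components of $g(n)$. They are at least $7$ by Lemma \ref{components}, and $k\ge2$ because $g(n)>n$. Partition a set of $n$ vertices into sets $V_1,\dots,V_k$ with $|V_i|=q_i$ and a remainder $V_0$, possibly empty. In both $G$ and $H$, join every two vertices that lie in different sets, and make $V_0$ a clique. On $V_i$, for $i\ge1$, place $C_{q_i}$ in $G$ and $D_{q_i}$ in $H$.

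These graphs are simple and connected, and the nonempty sets $V_i$ form matched partitions. In both graphs, the vertices of $V_0$ have degree $n-1$, and those of $V_i$ have degree $n-q_i+2$ for $i\ge1$. These degrees are distinct, and coverings preserve degrees. So in any common cover, the two copies of $V_i$ have the same preimage. By Lemma \ref{obstruction}, the number of sheets over $H$ is divisible by every $q_i$, and hence by $g(n)$. Therefore $\cov(G,H)\ge n\,g(n)$. \qed

\section{Sparse graphs: proofs of Theorems \ref{bounded} and \ref{edges}}\label{secsparse}

Throughout this section $n_i=|V_i|$, and $v_p$ denotes the $p$-adic valuation.

\subsection{Proof of Theorem \ref{bounded}}
\emph{Upper bound.} Choose matched partitions, and put $h=\gcd(n_1,\dots,n_k)$. For each prime $p$, the largest power of $p$ dividing $\ell/h$ divides some $n_i/h$. So the $s$ primes below $d$ contribute a factor of at most $(n/h)^s$ to $\ell/h$.

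Now let $p\ge d$ be prime, and let $i\ne j$. As $G$ is connected, there is a sequence of distinct classes $i=i_0,i_1,\dots,i_b=j$ in which consecutive classes are joined by edges. By \eqref{balance},
\[
\frac{n_j}{n_i}=\prod_{c=0}^{b-1}\frac{r_{i_ci_{c+1}}}{r_{i_{c+1}i_c}}.
\]
For $0<c<b$, a vertex in class $i_c$ sends a dart to class $i_{c-1}$, so $r_{i_ci_{c+1}}\le d-1$. Thus the only factor in the numerator that $p$ can divide is $r_{i_0i_1}\le d$. It follows that $v_p(n_j)-v_p(n_i)$ is at most $1$ if $p=d$, and at most $0$ if $p>d$. So the primes $p\ge d$ contribute a factor of at most $d$ to $\ell/h$. Since $s\ge1$, we get $\ell\le dh(n/h)^s\le d\,n^s$. Proposition \ref{construction} now gives $\cov(G,H)\le2d\,n^{s+1}$.

\smallskip
\noindent\emph{Lower bound.} Let $p_1>\dots>p_s$ be the primes below $d$. Let $q_j=p_j^{h_j}$ be the largest power of $p_j$ that is at most $n/(4s)$. Then $h_1\le\dots\le h_s$ and $q_j>n/(4sd)$. In particular $q_j\ge7$ when $n$ is large.

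Start with a path $z_0z_1\cdots z_s$. For $1\le j\le s$, join $z_j$ to the root of a complete $p_j$-ary tree of height $h_j$. Let $A_j$ be the set of $q_j$ leaves of this tree. Form $G$ by placing $C_{q_j}$ on each $A_j$, and form $H$ by placing $D_{q_j}$ on each $A_j$. All degrees are at most $d$, and each graph has at most $s+1+2\sum_jq_j\le n$ vertices. The single vertices $z_j$ and the levels of the trees form matched partitions.

In both graphs $z_0$ is the only vertex of degree $1$. The distance to the nearest vertex of degree $1$ is preserved by coverings, because paths can be both lifted and projected. This distance equals $j+1+h_j$ on $A_j$, and these $s$ numbers are distinct. The only edges whose two ends are at the same distance are those inside the sets $A_j$. Hence $A_j$ consists of the vertices at distance $j+1+h_j$ that have a neighbour at the same distance. The two copies of $A_j$ therefore have the same preimage in any common cover. By Lemma \ref{obstruction},
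\[
\cov(G,H)\ge|H|\prod_{j=1}^sq_j\ge\Bigl(\frac{n}{4sd}\Bigr)^{s+1}.\qed
\]

\subsection{Proof of Theorem \ref{edges}}
\emph{Upper bound.} Let $G$ and $H$ have at most $m$ edges, and hence at most $m+1$ vertices, and choose matched partitions. We will show that
\begin{equation}\label{edgebound}
\cov(G,H)\le2(m+1)^3\,g(\lfloor m/2\rfloor),
\end{equation}
which suffices by \eqref{landau}.

Suppose that $k\ge2$ and that the vertices of $V_i$ have degree $1$. By connectedness, their neighbours lie in a class $V_j$ with $j\ne i$. Deleting $V_i$ and $W_i$ leaves connected graphs with matched partitions. Take any common cover of these smaller graphs in which corresponding classes have the same preimage. Attaching $r_{ji}$ leaves to each vertex over $V_j$ turns it into a common cover of $G$ and $H$, with the same property and the same number of sheets. Repeating this deletion, we reach a pair for which either $k=1$ or all degrees are at least $2$. By Proposition \ref{construction}, it is enough to prove that $\ell\le(m+1)^2g(\lfloor m/2\rfloor)$ for such a pair. This is clear if $k=1$, so assume that $k\ge2$.

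For an unordered pair $\{i,j\}$, with $i=j$ allowed, let $e_{ij}$ be the number of edges of $G$ between $V_i$ and $V_j$. Let $q$ be a component of $\ell$ that is coprime to $6$, and fix a class $i$ with $q\mid n_i$. We have $e_{ij}=n_ir_{ij}$ for $j\ne i$, and $e_{ii}=n_ir_{ii}/2$. So $q$ divides $e_{ij}$ for every $j$. Choose $j\ne i$ with $r_{ij}\ge1$. If $r_{ij}\ge2$, charge $2q$ to the pair $\{i,j\}$. Otherwise there is an index $j'\ne j$ with $r_{ij'}\ge1$, and we charge $q$ to each of $\{i,j\}$ and $\{i,j'\}$.

No pair is charged more than its number of edges. This is immediate for a pair that is charged by only one component. Suppose that $\{i,j\}$ is charged by $q_1,\dots,q_b$ with $b\ge2$. These numbers are pairwise coprime, are at least $5$, and divide $e_{ij}>0$. So the charge is at most
\[
2(q_1+\dots+q_b)\le q_1\cdots q_b\le e_{ij}.
\]
Summing over all pairs, we find that the components of $\ell$ coprime to $6$ have sum at most $m/2$. Their product is therefore at most $g(\lfloor m/2\rfloor)$. Each of the other components, of which there are at most two, divides some $n_i\le m+1$. This proves \eqref{edgebound}.

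\smallskip
\noindent\emph{Lower bound.} Let $x\ge13$. For each prime $p$ with $7\le p\le x$, take a set $A_p$ of $p$ vertices and a hub $z_p$ adjacent to all of them. Join the hubs in a cycle. Form $G$ by placing $C_p$ on each $A_p$, and form $H$ by placing $D_p$ on each $A_p$. Every block of these graphs is a cycle or a wheel, so both are simple and planar. The sets $A_p$ and $\{z_p\}$ form matched partitions.

The set $A_p$ consists of the vertices of degree $3$ that have a neighbour of degree $p+2$. So its two copies have the same preimage in any common cover. By Lemma \ref{obstruction} and the prime number theorem,
\[
\log\cov(G,H)\ge\sum_{7\le p\le x}\log p=(1+o(1))x.
\]
Each graph has $\sum_{7\le p\le x}(2p+1)=(1+o(1))x^2/\log x$ edges. The largest integer $x$ for which this is at most $m$ satisfies $x=(1+o(1))\sqrt{m\log m/2}$. \qed

\section{Regular graphs: proof of Theorem \ref{regular}}\label{secregular}

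The upper bounds follow from Lemma \ref{inside}, with $\mu=1$ for even $d$ and $\mu=2$ for odd $d$. For the lower bounds we use the following observation.

\begin{lemma}\label{independent}
Let $G$ and $H$ be connected $d$-regular graphs, with equitable partitions whose quotient matrices have no common eigenvalue other than $d$. Let $\alpha:K\to G$ and $\beta:K\to H$ be coverings, and put $\mu=|K|/(|G||H|)$. If $A$ is a union of classes of $G$ and $B$ is a union of classes of $H$, then
\[
|\alpha^{-1}(A)\cap\beta^{-1}(B)|=\mu\,|A||B|.
\]
In particular, if both partitions have a class of size one, then $\mu$ is a positive integer.
\end{lemma}

\begin{proof}
The adjacency matrix of $G$ preserves the space of functions that are constant on classes, and acts on it by the quotient matrix. The function $f=\mathbf 1_A-|A|/|G|$ lies in this space and has sum zero. Since $G$ is connected, $f$ is a sum of eigenvectors whose eigenvalues belong to the quotient matrix and differ from $d$. Similarly, $\mathbf 1_B$ is a sum of eigenvectors of $H$ whose eigenvalues belong to its quotient matrix. An eigenvector pulls back under a covering to an eigenvector with the same eigenvalue. The adjacency matrix of $K$ is symmetric, so $f\circ\alpha$ is orthogonal to $\mathbf 1_B\circ\beta$. As $|\beta^{-1}(B)|=|B||K|/|H|$, this is the stated identity.
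\end{proof}

For an even number $r\ge2$ and a prime $p>r+1$, let $\Gamma(p,r)$ be the Cayley graph of $\Z/p\Z$ with generating set $S=\{\pm1,\dots,\pm r/2\}$. It is simple, connected and $r$-regular. Its eigenvalues other than $r$ have the form $\kappa=\sum_{a\in S}\zeta^a$, where $\zeta$ is a primitive $p$-th root of unity. The numbers $\zeta,\dots,\zeta^{p-1}$ are linearly independent over $\Q$. So the automorphism $\zeta\mapsto\zeta^b$ fixes $\kappa$ only if $bS=S$, which forces $b\in S$. Hence
\begin{equation}\label{degree}
[\Q(\kappa):\Q]\ge(p-1)/r.
\end{equation}
Recall also that the $p$-th and $q$-th cyclotomic fields are linearly disjoint over $\Q$ when $p$ and $q$ are distinct primes.

\subsection{Even degree}
Choose distinct primes $p,q\le n$ that are both $(1-o(1))n$. Put $G=\Gamma(p,d)$ and $H=\Gamma(q,d)$. A common eigenvalue of $G$ and $H$ is rational, so it equals $d$ by \eqref{degree}. Lemma \ref{independent}, applied to the partitions into single vertices, gives $\cov(G,H)\ge pq=(1-o(1))n^2$.

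\subsection{Odd degree}
A \emph{block} is a copy of the following graph on $d+2$ vertices. It has an entry vertex $x$, a set $Z$ of $d-1$ vertices, and a set $Y$ of two adjacent vertices. Every vertex of $Z$ is adjacent to $x$ and to both vertices of $Y$, and $Z$ induces a complete graph minus a perfect matching. Thus $x$ has degree $d-1$, and all other vertices have degree $d$. To \emph{attach} a block to a vertex means to join that vertex to the entry of a new block.

Let $p,q>5d+1$ be distinct primes. Form $G$ from $\Gamma(p,d-1)$ by attaching one block to each vertex. Form $H$ from $\Gamma(q,d-1)$ by joining each vertex $w$ to a new vertex $c_w$, and attaching $d-1$ blocks to $c_w$. Both graphs are simple, connected and $d$-regular, with
\[
|G|=(d+3)p,\qquad |H|=(d^2+d)q.
\]
Partition each graph into the sets $Y$ and $Z$ of its individual blocks, and single vertices otherwise. Both partitions are equitable.

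\begin{lemma}\label{spectra}
The two quotient matrices have no common eigenvalue other than $d$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a common eigenvalue. Consider a $\lambda$-eigenvector $f$ of either graph that is constant on classes, and a block attached to a vertex $u$. If $f$ takes the value $b$ on $Y$, then the eigenvalue equations at $Y$, $Z$ and $x$ give, in turn,
\[
f|_Z=\frac{\lambda-1}{d-1}\,b,\qquad f(x)=Q(\lambda)\,b,\qquad f(u)=P(\lambda)\,b,
\]
where
\[
Q(\lambda)=\frac{(\lambda-d+3)(\lambda-1)}{d-1}-2,\qquad P(\lambda)=\lambda Q(\lambda)-(\lambda-1).
\]
The polynomials $Q$ and $P$ have rational coefficients and degrees $2$ and $3$. They have no common root, since such a root would equal $1$, and $Q(1)=-2$.

First take $f$ on $G$. The values $b$ of the blocks form a nonzero vector $\mathbf b$ indexed by $\Z/p\Z$. If $A_p$ is the adjacency matrix of $\Gamma(p,d-1)$, the eigenvalue equations on $\Z/p\Z$ read
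\[
\lambda P(\lambda)\mathbf b=P(\lambda)A_p\mathbf b+Q(\lambda)\mathbf b.
\]
Hence $P(\lambda)\ne0$. Putting $\varphi=Q(\lambda)/P(\lambda)$, we see that
\[
\kappa=\lambda-\varphi
\]
is an eigenvalue of $\Gamma(p,d-1)$.

Now take $f$ on $H$. Since $P(\lambda)\ne0$, the values of $f$ on the blocks attached to $c_w$ are fixed multiples of $f(c_w)$, and the value at each entry is $\varphi f(c_w)$. The equation at $c_w$ gives $f(w)=\psi f(c_w)$, where $\psi=\lambda-(d-1)\varphi$. So the vector $\mathbf c=(f(c_w))_w$ is nonzero. The equations on $\Z/q\Z$ read $\lambda\psi\mathbf c=\psi A_q\mathbf c+\mathbf c$. Hence $\psi\ne0$, and
\[
\kappa'=\lambda-1/\psi
\]
is an eigenvalue of $\Gamma(q,d-1)$.

Both $\kappa$ and $\kappa'$ lie in $\Q(\lambda)$. Clearing denominators gives
\[
(\lambda-\kappa)P(\lambda)=Q(\lambda),\qquad(\lambda-\kappa')\bigl(\lambda P(\lambda)-(d-1)Q(\lambda)\bigr)=P(\lambda).
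\]
So $\lambda$ has degree at most $4$ over $\Q(\kappa)$, and at most $5$ over $\Q(\kappa')$. By linear disjointness,
\[
[\Q(\kappa'):\Q]=[\Q(\kappa,\kappa'):\Q(\kappa)]\le4,
\]
and in the same way $[\Q(\kappa):\Q]\le5$. Since $p,q>5d+1$, it follows from \eqref{degree} that $\kappa=\kappa'=d-1$.

Therefore $\lambda=\varphi+d-1$ and $\varphi\psi=1$, while $\psi=d-1-(d-2)\varphi$. This gives
\[
(\varphi-1)\bigl((d-2)\varphi-1\bigr)=0.
\]
Thus $\varphi$ is $1$ or $1/(d-2)$. But $\varphi=\lambda-(d-1)$ is an algebraic integer, so $\varphi=1$ and $\lambda=d$.
\end{proof}

Let $\alpha:K\to G$ and $\beta:K\to H$ be coverings. By Lemmas \ref{independent} and \ref{spectra}, $|K|=\mu|G||H|$ for a positive integer $\mu$. Suppose that $\mu=1$.

Fix a block $X$ of $G$, with entry $x$ and attached to $u$, and let $e$ be the dart from $x$ to $u$. Fix a vertex $c=c_w$ of $H$, with attached blocks $X_1,\dots,X_{d-1}$, and let $f_j$ be the dart from the entry of $X_j$ to $c$. By Lemma \ref{independent}, exactly one vertex of $K$ lies over both $u$ and $c$. Hence exactly one dart $\varepsilon$ of $K$ lies over $e$ and ends at a vertex over $c$.

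For a given $j$, put $U=\alpha^{-1}(X)\cap\beta^{-1}(X_j)$. By Lemma \ref{independent}, $|U|=(d+2)^2$, which is odd. Since $K$ is regular of odd degree, an odd number of darts leave $U$. A dart starting in $U$ leaves $U$ precisely when it lies over $e$ or over $f_j$. The number of darts starting in $U$ that lie over $e$ is $|\alpha^{-1}(x)\cap\beta^{-1}(X_j)|=d+2$. The number that lie over $f_j$ is also $d+2$. By inclusion and exclusion, an odd number of darts lie over both $e$ and $f_j$. Any such dart must be $\varepsilon$, so $\beta(\varepsilon)=f_j$.

This holds for every $j$, which is impossible because $d-1\ge2$. So $\mu\ge2$, and $\cov(G,H)\ge2|G||H|$. By the prime number theorem, we may choose $p$ and $q$ so that $|G|$ and $|H|$ are both at most $n$ and both $(1-o(1))n$. This proves Theorem \ref{regular}. \qed

\end{document}
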